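# A short proof of multi-particle Anderson localization at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chulaevsky's theorem on spectral and strong dynamical localization for $N$ interacting lattice particles in a correlated random potential. Multi-scale analysis is replaced by one scalar recursion, obtained from the resolvent identity and Hölder's inequality, which treats all energies at once. Two of the three original hypotheses on the potential are not needed, and the conclusions are stronger.

## 1. The result

Write $|\cdot|$ for the maximum norm and $x=(x_1,\dots,x_N)$ for a point of $(\mathbb Z^d)^N$. On $\ell^2(\mathbb Z^{Nd})$ let
$$
H=-\Delta+g\sum_i V(x_i)+\sum_{i<j}U(x_i-x_j),
$$
where $\Delta$ is the lattice Laplacian. We make two assumptions, with constants $\kappa,\zeta\in(0,1]$ and $C_V,C_U,c_U>0$.

**(V)** $V$ is a real random field on $\mathbb Z^d$. For each site $u$, almost surely, the conditional law of $V(u)$ given all other values gives mass at most $C_V|I|^\kappa$ to every interval $I$.

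**(U)** $U$ is real and even, and $|U(u)|\le C_Ue^{-c_U|u|^\zeta}$.

The symmetrized distance and the eigenfunction correlator are
$$
\rho(x,y)=\min_{\pi\in S_N}|x-\pi y|,\qquad Q(x,y)=\sup_{f\text{ Borel},\ |f|\le1}|\langle\delta_x,f(H)\delta_y\rangle|\le 1 .
$$

**Theorem.** *Assume (V) and (U). Let $m>0$ and $0<\gamma<\zeta^{N-1}$. For all sufficiently large $|g|$ the following hold.*

**(a)** *If $\rho=\rho(x,y)\ge 8N$, then $\mathbb P\{Q(x,y)>e^{-m\rho}\}\le e^{-\rho^\gamma}$. Hence $\mathbb E\,Q(x,y)\le e^{-m\rho}+e^{-\rho^\gamma}$.*

**(b)** *Almost surely $H$ has pure point spectrum, and for every normalized eigenfunction $\psi$ there is $\hat x$ such that $|\psi(y)|\le e^{-m\rho(\hat x,y)}$ for all but finitely many $y$.*

**(c)** *For every finite nonempty $S\subset\mathbb Z^{Nd}$ and $0<\beta<\gamma$,*
$$
\mathbb E\sup_{|f|\le1}\big\|e^{\rho(S,\cdot)^\beta}f(H)\mathbf 1_S\big\|<\infty .
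$$

### Relation to Chulaevsky's theorem

Theorem 2.1 of [1] assumes (V), called W1 there. It also assumes a mixing condition W2, a regularity condition W3 on the conditional law of sample means of $V$, and (U) with $\zeta>14/15$. For fermions it asserts (b), the bound $e^{-a\ln^{1+c}\rho}\|f\|_\infty$ on the mean modulus of matrix elements of $f(H)$ at large distance $\rho$, and (c) with the weight $e^{a\ln^{1+c}(1+\rho)}$.

All of this follows from the theorem above. The antisymmetric subspace reduces $H$, and its basis vectors $\Phi_x=(N!)^{-1/2}\sum_\pi\operatorname{sgn}(\pi)\delta_{\pi x}$ satisfy
$$
|\langle\Phi_x,f(H)\Phi_y\rangle|\le\|f\|_\infty\sum_\pi Q(x,\pi y).
$$
Moreover $\ln^{1+c}r=o(r^\beta)$. For ordered configurations in $d=1$, $\rho$ is the maximum distance used in [1]. The sign of $\Delta$ is immaterial, since one can negate $H$, $g$ and $U$.

### Previous work

Multi-particle localization for independent potentials and finite-range interactions is due to Chulaevsky and Suhov [2], by multi-scale analysis, and to Aizenman and Warzel [3], by fractional moments. Klein and Nguyen [4] gave a bootstrap multi-scale proof, and Fauser and Warzel [5] treated infinite-range interactions in the continuum. These works obtain decay in the Hausdorff pseudo-distance, which is weaker than $\rho$. In that pseudo-distance, [3] obtains exponential decay of $\mathbb E\,Q$, which is not claimed here.

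For the distance $\rho$, the strongest result I know is that of Chulaevsky and Suhov [6]. It allows every $\zeta>0$ and gives stretched-exponential decay of $\mathbb E\,Q$ on graphs of polynomial growth, for independent potentials with a smooth positive density on an interval. The simplest proofs I know are [1], the fixed-energy approach of [7], and the eigensystem approach of Bringmann and Mendelson [8], which treats $d=1$ and finite range. All are multi-scale analyses, and they control resonances through conditions of the type W3.

### What is new

The proof has two ingredients.

1. Lemma 1 compares the spectra of two boxes using only (V), by means of the logarithmic derivative of a determinant.
2. Proposition 2 bounds a single energy-independent random variable by a recursion of the form $a_{k+1}\le L_k^C(a_k^{2\theta}+\text{error})$, with $2\theta>1$.

There is no classification or counting of good and bad boxes, and no passage from fixed to variable energy. No spectral averaging, Combes–Thomas estimate or generalized eigenfunction expansion is used. The initial estimate is a one-line deterministic inequality. Compared with [1], W2 and W3 are removed, every $\zeta>0$ is allowed, and the correlators decay at a stretched-exponential rate.

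Several ideas are borrowed. Induction on the number of particles comes from [2, 3], and the scale-doubling geometry from [3]. Shifting the potential on a separating set, and the construction of that set, come from [9]. Using analyticity in place of monotonicity is in the spirit of [10, 11]. The perturbative treatment of the interaction tail follows [1, 6]. The Bessel argument in Section 5 is the version in [1] of an argument of Germinet and Klein [12]. No result from these papers is assumed.

## 2. Notation

Throughout, $|g|\ge1$ and $L\ge2$. Constants $C$ may change from line to line, but never depend on $g$, $m$, $L$ or the position of a box. We also write $H$ for the same operator with $n\le N$ particles.

A *box* in $\mathbb Z^{nd}$ is a product of $nd$ finite nonempty integer intervals. It is an *$L$-box* if its diameter is at most $2L$. An $L$-box has at most $L^C$ points, boundary edges and sub-boxes.

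Let $H_\Lambda$ be the restriction of $H$ to $\ell^2(\Lambda)$. For real $E\notin\sigma(H_\Lambda)$, let $G_\Lambda=(H_\Lambda-E)^{-1}$, a symmetric matrix. Put
$$
\Sigma_\Lambda=\bigcup_{\text{boxes }D\subset\Lambda}\sigma(H_D),\qquad
R_\Lambda(E)=\max\Big\{1,\frac{|g|}{\operatorname{dist}(E,\Sigma_\Lambda)}\Big\}\in[1,\infty].
$$
For boxes $B\subset\Lambda$,
$$
|g|\,\|G_B\|\le R_B\le R_\Lambda. \tag{1}
$$

Let $B\subset\Lambda$ be a box, where $\Lambda$ is a box or the whole lattice. Let $\partial B$ be the set of nearest-neighbour pairs $(w,w')$ with $w\in B$ and $w'\in\Lambda\setminus B$. If $E\notin\sigma(H_B)$ and $(H_\Lambda-E)\psi$ vanishes on $B$, then
$$
\psi(x)=\sum_{(w,w')\in\partial B}G_B(x,w)\,\psi(w')\qquad(x\in B). \tag{2}
$$
Indeed, $(H_B-E)(\psi|_B)=\sum_{\partial B}\psi(w')\delta_w$.

Let $\Pi\Lambda\subset\mathbb Z^d$ be the set of sites occupied by some configuration in $\Lambda$. Then $H_\Lambda$ depends only on the values of $V$ in $\Pi\Lambda$. For $A\subset\mathbb Z^d$, let $\mathbb E_A$ and $\mathbb P_A$ denote conditioning on $V$ outside $A$. By the tower property, a deterministic bound on $\mathbb E_AX$ also bounds $\mathbb E_{A'}X$ for $A'\supset A$, and it bounds $\mathbb EX$.

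## 3. Two boxes rarely resonate at the same energy

A set $A\subset\Pi B\cup\Pi B'$ *separates* the boxes $B$ and $B'$ if there are integers $\nu\ne\nu'$ such that every configuration in $B$ has exactly $\nu$ particles in $A$, and every configuration in $B'$ has exactly $\nu'$. Define
$$
K(B,B')=\sup_{E\in\mathbb R}\min\{R_B(E),R_{B'}(E)\}\ge1 .
$$

**Lemma 1.** *If $A$ separates the $L$-boxes $B$ and $B'$, then $\mathbb E_A\,K(B,B')^{\kappa/2}\le L^C$.*

*Proof.* Let $T$ be the direct sum of the symmetric matrices $g^{-1}(H_D\otimes1-1\otimes H_{D'})$ over all boxes $D\subset B$ and $D'\subset B'$. It has size $M\le L^C$. Its eigenvalues $\mu_1,\dots,\mu_M$ are the numbers $(\lambda-\lambda')/g$ with $\lambda\in\Sigma_B$ and $\lambda'\in\Sigma_{B'}$.

Fix $0<\varepsilon\le1$ and put $F=\det(T-\mathrm i\varepsilon)$. This is a polynomial of degree at most $M$ in each $V(u)$, and it does not vanish for real $V$. Adding $t$ to every $V(u)$, $u\in A$, adds $(\nu-\nu')t$ times the identity to $T$. So, with $\partial_u=\partial/\partial V(u)$,
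$$
\sum_{u\in A}\frac{\partial_uF}{F}=(\nu-\nu')\sum_{l=1}^M\frac1{\mu_l-\mathrm i\varepsilon}.
$$
Each term of the last sum has positive imaginary part $\varepsilon/(\mu_l^2+\varepsilon^2)$. If $K>2/\varepsilon$, then some $|\mu_l|<\varepsilon$, and therefore
$$
|\partial_uF/F|\ge(2\varepsilon|A|)^{-1} \tag{3}
$$
for some $u\in A$.

Now fix $u$ and freeze all variables except $V(u)$. Then $\partial_uF/F=\sum_r(V(u)-r)^{-1}$, where $r$ runs over at most $M$ fixed complex roots. So (3) forces $V(u)$ to lie within $2\varepsilon|A|M$ of one of them. By (V) and a union bound,
$$
\mathbb P_A\{K>2/\varepsilon\}\le |A|\,M\,C_V(4\varepsilon|A|M)^\kappa\le L^C\varepsilon^\kappa .
$$
Integrating this tail bound proves the lemma. ∎

## 4. The recursion

For $k\ge2$ let $L_k=2^k-2$, so that $L_{k+1}=2L_k+2$. Call a pair of configurations $(x,y)$ *$L$-far* if
$$
|x-y|\ge L/2\quad\text{and}\quad\max_{i,j}|x_i-y_j|\ge L .
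$$
This holds in particular if $|x-y|\ge L$.

Given $\gamma\in(0,1)$, put $\theta=2^{\gamma-1}\in(\frac12,1)$. For an $L_k$-box $\Lambda$ define
$$
Y_k(\Lambda)=Y_{k,\gamma}(\Lambda)=\sup\Big\{\frac{|G_\Lambda(x,y;E)|^{\theta^k}}{R_\Lambda(E)}:\ E\in\mathbb R\setminus\Sigma_\Lambda,\ \ (x,y)\in\Lambda^2\text{ is }L_k\text{-far}\Big\},
$$
with $\sup\emptyset=0$. It suffices to take $E$ rational, so this is a measurable function of the values of $V$ in $\Pi\Lambda$. By (1),
$$
Y_k(\Lambda)\le|g|^{-\theta^k}\le1. \tag{4}
$$

**Proposition 2.** *Let $1\le n\le N$, $0<\gamma<\zeta^{n-1}$ and $m>0$. If $|g|$ is large enough, then for all $k\ge2$ and all $L_k$-boxes $\Lambda\subset\mathbb Z^{nd}$, almost surely*
$$
\mathbb E_{\Pi\Lambda}\,Y_k(\Lambda)\le e^{-m2^{\gamma k}}.
$$

*Proof.* We use induction on $n$, so assume the proposition for all smaller particle numbers. For $n=1$ nothing is assumed.

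Put $s=(1-\theta)\kappa/2$. Let $a_k$ be the least constant such that $\mathbb E_{\Pi\Lambda}Y_k(\Lambda)^s\le a_k$ almost surely for all $n$-particle $L_k$-boxes. Since $Y_k\le Y_k^s$, it is enough to bound $a_k$. We show that
$$
a_{k+1}\le L_k^C\max\big\{a_k^{2\theta},\ e^{-(m+1)2^{\gamma(k+1)}}\big\} \tag{5}
$$
for all large $|g|$ and all $k\ge k_0$, where $k_0$ does not depend on $g$.

**The recursion (5) suffices.** Put $m_k=-2^{-\gamma k}\ln a_k$. Since $2\theta=2^\gamma$, (5) gives
$$
m_{k+1}\ge\min\{m_k,m+1\}-Ck2^{-\gamma k}.
$$
Enlarge $k_0$ so that $\sum_{k\ge k_0}Ck2^{-\gamma k}\le1$. By (4), for large $|g|$ we have $m_k\ge m+1$ for all $k\le k_0$. Then $m_k\ge m$ for every $k$, as required.

**Proof of (5).** Write $L=L_k$. Below, $k$ is large, with a threshold independent of $g$. In particular $\theta+\theta^{k+1}\le1$.

Fix an $L_{k+1}$-box $\Lambda$ and an $L_{k+1}$-far pair $(x,y)$ in it. For $E\notin\Sigma_\Lambda$ write $R=R_\Lambda(E)$. We will bound $|G_\Lambda(x,y)|^{\theta^{k+1}}/R$ by a random variable that does not depend on $E$, and whose $s$-th moment under $\mathbb E_{\Pi\Lambda}$ is at most the right side of (5). Summing over the at most $L^C$ pairs then proves (5). Let $\operatorname{diam}x=\max_{i,j}|x_i-x_j|$.

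**Case 1: $\operatorname{diam}x\le L/2$ and $\operatorname{diam}y\le L/2$.** Choose $i,j$ with $|x_i-y_j|\ge2L+2$, and set
$$
B=\{z\in\Lambda:\ \max_l|z_l-x_i|\le L\},\qquad B'=\{z\in\Lambda:\ \max_l|z_l-y_j|\le L\}.
$$
These are $L$-boxes containing $x$ and $y$ respectively. The sets $\Pi B$ and $\Pi B'$ are disjoint, so $\Pi B$ separates the two boxes.

If $(w,w')\in\partial B$, then for some $l$ we have $|w_l-x_i|=L$ and $|w'_l-x_i|=L+1$. Hence $|w_l-x_l|\ge L/2$, so $(x,w)$ is $L$-far. Also $|w'_l-y_j|>L$, so $w'\notin B'$. The symmetric statements hold for $B'$. Applying (2) twice gives
$$
G_\Lambda(x,y)=\sum_{(w,w')\in\partial B}\ \sum_{(v,v')\in\partial B'}G_B(x,w)\,G_\Lambda(w',v')\,G_{B'}(v,y).
$$
With $Y=Y_k(B)$ and $Y'=Y_k(B')$, it follows that
$$
|G_\Lambda(x,y)|\le L^CR\,(YY'R_BR_{B'})^{\theta^{-k}}.
$$

The key point is that $R_BR_{B'}\le KR$, where $K=K(B,B')$: the smaller factor is at most $K$ and the larger is at most $R$. Raising to the power $\theta^{k+1}$, we get
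$$
|G_\Lambda(x,y)|^{\theta^{k+1}}\le L^C(YY'K)^\theta R^{\theta+\theta^{k+1}}\le L^C(YY'K)^\theta R .
$$

The variable $Y$ does not depend on $V$ in $\Pi B'$. Applying $\mathbb E_{\Pi B'}$ first therefore gives $\mathbb E_{\Pi\Lambda}(YY')^s\le a_k^2$. Since $s\theta/(1-\theta)\le\kappa/2$, Hölder's inequality and Lemma 1 yield
$$
\mathbb E_{\Pi\Lambda}(YY'K)^{s\theta}\le\big(\mathbb E_{\Pi\Lambda}(YY')^s\big)^\theta\big(\mathbb E_{\Pi\Lambda}K^{\kappa/2}\big)^{1-\theta}\le L^Ca_k^{2\theta}.
$$
This settles Case 1, which is the only case when $n=1$.

**Case 2: one of the diameters exceeds $L/2$.** By symmetry, assume it is that of $x$. We will apply the induction hypothesis on a smaller scale $L_h$. Fix $\gamma'$ with $\gamma/\zeta<\gamma'<\zeta^{n-2}$, and put
$$
h=\lceil k\gamma/\gamma'\rceil,\qquad q=2^{(1-\gamma')h},\qquad m'=128(m+1)/s .
$$
Thus $1/q$ is the power of the Green function in $Y_{h,\gamma'}$. For large $k$ we have $q\ge2$, and
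$$
\gamma k\le\gamma'h\le\gamma k+1,\qquad 2^h=o(L^\zeta). \tag{6}
$$

Let $z\in\Lambda$ satisfy $|z-x|\le L/8$. Then $\operatorname{diam}z>L/4$. So in some coordinate direction, a gap wider than $L/(4n)$ splits the particles of $z$ into two nonempty groups $z^1,z^2$. Accordingly,
$$
B_z:=\{w\in\Lambda:|w-z|\le L_h\}=B_z^1\times B_z^2,
$$
where the factors are $L_h$-boxes with fewer than $n$ particles. By (U) and (6), for some fixed $c>0$,
$$
H_{B_z}=H^0+W,\qquad H^0=H_{B_z^1}\otimes1+1\otimes H_{B_z^2},\qquad\|W\|\le\eta:=e^{-cL^\zeta}.
$$
Here $W$ is multiplication by the interaction between the two groups.

Let $X\le1$ be the maximum of $\eta^{1/q}$ and of all the variables $Y_{h,\gamma'}(B_z^1)$ and $Y_{h,\gamma'}(B_z^2)$ for such $z$. By (6), for large $k$,
$$
\eta^{1/q}=\exp(-cL^\zeta2^{-h}2^{\gamma'h})\le e^{-m'2^{\gamma k}}.
$$
The induction hypothesis with parameters $\gamma',m'$ therefore gives, for large $|g|$,
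$$
\mathbb E_{\Pi\Lambda}X\le L^Ce^{-m'2^{\gamma k}}. \tag{7}
$$

We claim that
$$
|G_{B_z}(z,w)|\le2(2XR)^q\qquad\text{for }(w,w')\in\partial B_z. \tag{8}
$$
Note that $2\eta R^2\le(2XR)^q$. If $2\eta R\ge1$, then (8) follows from $\|G_{B_z}\|\le R\le2\eta R^2$.

Otherwise $\eta<\frac12\operatorname{dist}(E,\Sigma_\Lambda)$. Since $|z-w|=L_h$, we may assume $|z^1-w^1|=L_h$. Let $(\varphi_a)$ be a real orthonormal eigenbasis of $H_{B_z^2}$, with eigenvalues $\lambda_a$. For every box $D\subset B_z^1$, each point of $\sigma(H_D)+\lambda_a$ lies within $\eta$ of $\sigma(H_{D\times B_z^2})\subset\Sigma_\Lambda$. Hence $R_{B_z^1}(E-\lambda_a)\le2R$ for all $a$. So $G^0=(H^0-E)^{-1}$ satisfies $\|G^0\|\le2R$ and, by Cauchy–Schwarz,
$$
|G^0(z,w)|=\Big|\sum_a\varphi_a(z^2)\varphi_a(w^2)\,G_{B_z^1}(z^1,w^1;E-\lambda_a)\Big|\le(2XR)^q .
$$
Finally $\|G_{B_z}-G^0\|=\|G_{B_z}WG^0\|\le2\eta R^2$. This proves (8).

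For large $k$ we have $|\partial B_z|\le2^{q-1}$, and $y\notin B_z$ because $|x-y|>L$. By (2) and (8),
$$
|G_\Lambda(z,y)|\le(4XR)^q\max_{z'\in\Lambda,\ |z'-z|\le2^h}|G_\Lambda(z',y)| .
$$
Starting from $z=x$, we can apply this $p=2^{k-h-4}$ times, since $p2^h\le L/8$. Together with (1), this gives $|G_\Lambda(x,y)|\le(4XR)^{pq}R$. By (6),
$$
\tau:=pq\,\theta^{k+1}=\theta\,2^{\gamma k-\gamma'h-4}\in[\tfrac1{64},\tfrac1{16}].
$$
As $X\le1\le R$ and $\tau\le\theta$, we obtain
$$
|G_\Lambda(x,y)|^{\theta^{k+1}}\le(4X)^\tau R^{\tau+\theta^{k+1}}\le2X^{1/64}R .
$$
By Jensen's inequality, (7) and the choice of $m'$,
$$
\mathbb E_{\Pi\Lambda}X^{s/64}\le L^Ce^{-2(m+1)2^{\gamma k}}\le L^Ce^{-(m+1)2^{\gamma(k+1)}}.
$$
This settles Case 2 and proves (5). ∎

## 5. Proof of the theorem

Let $\rho=\rho(x,y)\ge8N$. Take the largest $k\ge2$ with $4NL_k\le\rho$, so that $\rho<8N2^k$. Put $L=L_k$, and let $B,B'\subset\mathbb Z^{Nd}$ be the cubes of radius $L$ centred at $x$ and $y$.

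**The cubes are separated.** Join two of the $2N$ labelled points $x_i,y_j$ if their distance is at most $2L$. Each connected component has diameter less than $4NL\le\rho$. If every component contained equally many $x_i$ and $y_j$, matching them within components would give $\rho(x,y)<\rho$. So some component is unbalanced, and its $L$-neighbourhood separates $B$ and $B'$. Thus Lemma 1 applies to $K=K(B,B')$. In particular $K<\infty$ almost surely.

**A bound on eigenfunctions.** Put $Y=\max\{Y_k(B),Y_k(B')\}$. Let $\Lambda\supset B\cup B'$ be a box or the whole lattice, and let $H_\Lambda\psi=E\psi$. If $R_B(E)\le K$, then (2) gives
$$
|\psi(x)|\le(YK)^{\theta^{-k}}\sum_{(w,w')\in\partial B}|\psi(w')| .
$$
Otherwise $R_{B'}(E)\le K$, and the same bound holds with $y,B'$ in place of $x,B$.

For any orthonormal family and any points $v,w$, the Bessel and Cauchy–Schwarz inequalities give $\sum_\psi|\psi(v)\psi(w)|\le1$. Hence every orthonormal family of eigenfunctions of $H_\Lambda$ satisfies
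$$
\sum_\psi|\psi(x)\psi(y)|\le L^C(YK)^{\theta^{-k}}.
$$

Let $b>0$, and apply Proposition 2 with $3b$ in place of $m$. By Markov's inequality and Lemma 1, the event
$$
\Omega_{xy}=\{Y\le e^{-2b2^{\gamma k}},\ K\le e^{b2^{\gamma k}}\}
$$
fails with probability at most $L^Ce^{-\kappa b2^{\gamma k}/2}$. On this event $(YK)^{\theta^{-k}}\le e^{-b2^k}$. Since $L<2^k$ and $\rho<8N2^k$, we can fix $b$, independently of $x$, $y$ and $g$, so large that
$$
\mathbb P(\Omega_{xy}^c)\le e^{-\rho^\gamma},\qquad\sum_\psi|\psi(x)\psi(y)|\le e^{-2m\rho}\ \text{ on }\Omega_{xy}. \tag{9}
$$
The second bound holds simultaneously for all such $\Lambda$ and all such families.

**Part (a).** On $\Omega_{xy}$, (9) gives $|\langle\delta_x,f(H_\Lambda)\delta_y\rangle|\le e^{-2m\rho}$ for all boxes $\Lambda\supset B\cup B'$ and all $|f|\le1$.

Extend $H_\Lambda$ by zero and let $\Lambda\uparrow\mathbb Z^{Nd}$. Then $H_\Lambda\phi\to H\phi$ for every finitely supported $\phi$. These vectors form a core, because $H$ is a multiplication operator plus a bounded operator. Convergence on a common core implies that $f(H_\Lambda)\to f(H)$ strongly for bounded continuous $f$ [13, Theorems VIII.25 and VIII.20].

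The bound therefore holds for $H$ and continuous $f$ with $|f|\le1$. So it bounds the total variation of the spectral measure of $\delta_x,\delta_y$, which equals $Q(x,y)$.

**Part (b).** The number of $y$ with $\rho(x,y)\le r$ is at most $N!(2r+1)^{Nd}$. By the Borel–Cantelli lemma, almost surely, for every $x$ the event $\Omega_{xy}$ holds for all but finitely many $y$. Fix such a potential.

Then $\sum_yQ(x,y)^2<\infty$ for every $x$. Wiener's theorem says that the time average of $|\hat\mu(t)|^2$, for a finite complex measure $\mu$, converges to $\sum_E|\mu(\{E\})|^2$. Average the identity
$$
1=\sum_y|\langle\delta_y,e^{-\mathrm itH}\delta_x\rangle|^2
$$
over time. Dominated convergence gives $1=\sum_E\|\mathbf 1_{\{E\}}(H)\delta_x\|^2$. So every $\delta_x$ lies in the closed span of the eigenfunctions, and the spectrum is pure point.

Given a normalized eigenfunction $\psi$, choose $\hat x$ with $\psi(\hat x)\ne0$. Apply (9) to the whole lattice and the family $\{\psi\}$. For all but finitely many $y$,
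$$
|\psi(y)|\le|\psi(\hat x)|^{-1}e^{-2m\rho(\hat x,y)}\le e^{-m\rho(\hat x,y)} .
$$

**Part (c).** The supremum is at most $\sum_{x\in S}\sum_ye^{\rho(x,y)^\beta}Q(x,y)$, which has finite expectation by (a). ∎

**Remark.** The paper [1] also uses the graph Laplacian on $N$-element subsets of the lattice. The same proof covers this variant. Restrict every $H_\Lambda$ to configurations with distinct positions, and at the end take symmetric functions. The change in vertex degrees is a nearest-neighbour pair interaction, which can be included in $U$. Product structure was used only in Case 2, where the two groups occupy disjoint regions, so it is unaffected.
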